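\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\del}{\setminus}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}[Subproof:]}{\end{proof}}

\begin{document}

\title[Induced forests in vertex-transitive graphs]{The Gy\'arf\'as--Sumner conjecture for vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15, 05C25}
\keywords{$\chi$-boundedness, Cayley graphs, approximate groups}
\begin{abstract}
We prove that, for every forest $T$, the finite vertex-transitive graphs with no induced copy of $T$ have chromatic number bounded by a function of their clique number. This is the vertex-transitive case of the Gy\'arf\'as--Sumner conjecture.
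\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a vertex-transitive graph of large chromatic number contains either a large clique or an induced copy of every small forest.

The question comes from a conjecture made independently by Gy\'arf\'as and Sumner. Write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of a graph $G$, and call $G$ \emph{$T$-free} if no induced subgraph of $G$ is isomorphic to $T$.

\begin{conjecture}[{[\ref{gy75}], [\ref{sumner}]}]\label{gs}
For every forest $T$ there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for every finite $T$-free graph $G$.
\end{conjecture}

The conjecture is open even for triangle-free graphs. It is known for special forests, including paths [\ref{gy87}], trees of radius two [\ref{kp}] and subdivided stars [\ref{scott}]; see [\ref{ss}] for a survey. For an arbitrary forest, the known bounds depend on the number of vertices of $G$. Nguyen, Scott and Seymour [\ref{nss}] found stable sets of near-linear size, and Bierbaumer and Buci\'c [\ref{bb}] recently gave a polylogarithmic bound.

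We obtain a bound that is independent of the number of vertices, for every forest and every clique number, when the automorphism group of $G$ is transitive on vertices. To our knowledge this is new even for triangle-free graphs.

\begin{theorem}\label{main}
For every forest $T$ there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for every finite vertex-transitive $T$-free graph $G$.
\end{theorem}

Our approach has a parallel in binary matroids, where independent flats take the place of induced trees [\ref{bkknp}]. To find the smallest triangle-free binary matroids with no five-element independent flat, Nelson and Nomoto [\ref{nn}] contract a maximum affine geometry and study the part of the ground set in each coset. Representatives of these parts form an independent flat unless the parts have large stabilisers, and large stabilisers produce a rigid configuration or a larger affine geometry.

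We also work with cosets, in an arbitrary finite group $\Gamma$. For $E=E^{-1}\subseteq\Gamma\del\{1\}$, the \emph{Cayley graph} of $E$ joins $x,y\in\Gamma$ when $x^{-1}y\in E$. The role of the affine geometry is played by a \emph{block}, an approximate subgroup that induces a subgraph of bounded chromatic number. We remove blocks from $E$ and follow products of the remaining elements through the cosets of those blocks. If the products return to a coset, a stabiliser gives a further block to remove. If they never return, we can choose representatives that form an induced tree.

The closest earlier argument that we know is due to Tao and Vu [\ref{tv}]. They use ultraproducts and the Balog--Szemer\'edi--Gowers theorem to cover a set with no large sum-avoiding subset, apart from boundedly many elements, by subgroups of an abelian group. We also rely on Hrushovski's Lie model theorem [\ref{hr}], which makes an induction on clique number possible.

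The proof has two parts. Sections \ref{secblocks} and \ref{secmin} construct blocks. Sections \ref{seccontract} and \ref{sectree} study their cosets and build the tree.

\begin{remark}
We do not prove Conjecture \ref{gs} in general; symmetry is used throughout to compare the sizes of sets of edges. The proof also gives no explicit function $f$. Since each orbit of the automorphism group induces a vertex-transitive graph, Theorem \ref{main} gives $\chi(G)\le kf(\omega(G))$ for $T$-free graphs with $k$ orbits, where $f$ is taken to be increasing.
\end{remark}

\section{Preliminaries}

Fix integers $b\ge3$ and $h\ge2$, and write $[N]=\{1,\dots,N\}$.

\subsection*{Trees} Let $T_{N,h}$ be the rooted tree of sequences over $[N]$ of length at most $h$, ordered lexicographically. The \emph{depth} of a vertex is its length, and the depth of an edge is that of its deeper end. The \emph{level} of a pair of distinct vertices is the least depth of an edge on the path between them. Two vertices are \emph{incomparable} if neither is an ancestor of the other. A pair $(u,v)$ is \emph{skew} if $u$ and $v$ are incomparable and $u$ has smaller depth than $v$.

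A map between graphs is \emph{faithful} if two vertices are adjacent exactly when their images are. It need not be injective. Call a graph \emph{admissible} if it has no clique of size $b$ and receives no faithful map from $T_{b,h}$.

The \emph{pattern} of a pair $(\alpha,\alpha')$ in $[N]^d$ is the vector of signs of $\alpha'-\alpha$. We use the product Ramsey theorem in the following form.

\begin{theorem}[{[\ref{grs}], Section 5.1}]\label{ramsey}
For all $d,k,m$ there exists $N$ such that, for every $m$-colouring of the ordered pairs in $[N]^d$, there are $k$-element sets $I_1,\dots,I_d\subseteq[N]$ for which the colour of a pair in $I_1\times\dots\times I_d$ depends only on its pattern.
\end{theorem}

\subsection*{VC-dimension} The next lemma is known (see [\ref{bllpt}]). We include the short proof.

\begin{lemma}\label{vc}
The neighbourhoods in an admissible graph have VC-dimension bounded in terms of $b$ and $h$.
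\end{lemma}

\begin{proof}
Identify one side of the bipartition of $T_{b,h}$ with $[d]$. If the VC-dimension is large, then by Ramsey's theorem some stable set, which we index by $[d]\times[N]$, is shattered. For $\alpha\in[N]^d$, choose a vertex $y_\alpha$ whose neighbours in this set are the vertices $(i,\alpha_i)$. Apply Theorem \ref{ramsey} with $k=b$, colouring by adjacency of the $y_\alpha$. Each non-zero pattern is the pattern of all increasing pairs in some list of $b$ elements of $I_1\times\dots\times I_d$. As there is no clique of size $b$, the $y_\alpha$ with $\alpha$ in this product form a stable set.

Pick $a_i\in I_i$ and map $i$ to $(i,a_i)$. Map each vertex $v$ on the other side of the tree to one of these $y_\alpha$, chosen so that $\alpha_i=a_i$ exactly when $i$ is adjacent to $v$. This map is faithful, a contradiction.
\end{proof}

By Haussler's packing lemma [\ref{haussler}], a family of subsets of a finite set $\Omega$ with VC-dimension $d$ can be split into a number of classes bounded in terms of $d$ and $\eta$, so that sets in the same class differ in at most $\eta|\Omega|$ elements.

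\subsection*{Ultraproducts} Fix a sequence of admissible Cayley graphs $G_n$ on finite groups $\Gamma_n$. Let $G$ be their ultraproduct along a non-principal ultrafilter. Then $G$ is the Cayley graph of a set $E$ in a group $\Gamma$, and is admissible. A subset $X$ of $\Gamma$ is \emph{internal} if it is an ultraproduct of sets $X_n\subseteq\Gamma_n$. It then has a nonstandard size $|X|$, and finite counting arguments apply to it. We call $X$ \emph{colourable} if $G[X]$ has an internal proper colouring with finitely many colours.

Constants such as $\varepsilon$ and $\rho$ are ordinary real numbers, and `finite' has its ordinary meaning. Write $X\preceq Y$ if $|X|\le C|Y|$ for some constant $C$, and $X\prec Y$ if $|X|\le\varepsilon|Y|$ for every $\varepsilon>0$. All random elements have internal distributions, and $\bP$ denotes the standard part of a probability.

\subsection*{Labellings} A \emph{labelling} of $T_{N,h}$ assigns an element of $E$ to each edge. Place the root anywhere in $\Gamma$, and obtain each other vertex from its parent by multiplying on the right by the label. Writing $u,v$ also for the images of $u,v$, the element $u^{-1}v$ is the product of the labels on the path from $u$ to $v$, with those traversed upwards inverted.

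Let $\cP_1,\dots,\cP_h$ be families of symmetric subsets of $\Gamma$. A sequence $z_1,\dots,z_h$ in $E$ is \emph{good} if
\begin{itemize}
\item $z_j\cdots z_k\notin E$ whenever $j<k$, and
\item $z_j\cdots z_k\notin P^3$ whenever $i<j\le k$ and $P\in\cP_i$.
\end{itemize}
The next proof passes to a subtree on which adjacency is uniform, a familiar step in work on Conjecture \ref{gs} (see [\ref{scott}]).

\begin{lemma}\label{prune}
For every $m$ there exists $N=N(m)$ with the following property. If the $\cP_i$ have at most $m$ members in total, then there is no labelling of $T_{N,h}$ in which
\begin{enumerate}[(i)]
\item the labels on every path from the root to a leaf are good, and
\item for every skew pair $(u,v)$ of level $i$ with $u^{-1}v\in E$, some member of $\cP_i$ contains $u^{-1}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is one. Colour each pair $(u,v)$ by recording which of $E$ and the members of the $\cP_i$ contain $u^{-1}v$. Colour a pair of leaves by the array of colours of pairs of their ancestors, including the leaves themselves, and apply Theorem \ref{ramsey} with $d=h$ and $k=b^h$. Choose a copy of $T_{b,h}$ with the same root, whose vertices of depth $j$, read in order, end in increasing elements of $I_j$. Two leaves $\alpha<\alpha'$ of level $i$ in this copy have pattern $(0,\dots,0,+,\dots,+)$, with $i-1$ zeros. So the colour of an incomparable pair in the copy depends only on its level, its two depths and its order.

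The map from this copy to $G$ is not faithful, so by (i) some incomparable pair $(u,v)$ has $u^{-1}v\in E$. Let $i$ be its level, and assume that $u$ is no deeper than $v$. List the children $c_1,\dots,c_b$ of a vertex of depth $i-1$, in increasing order if $u<v$ and in decreasing order otherwise. On a path from $c_r$ down to a leaf, let $u_r$ and $v_r$ have the depths of $u$ and $v$. For $r<r'$, the pair $(u_r,v_{r'})$ has the colour of $(u,v)$.

If the depths are equal, then $u_1,\dots,u_b$ form a clique. Otherwise (ii) gives $P\in\cP_i$ with
\[u_2^{-1}v_2=(u_2^{-1}v_3)(u_1^{-1}v_3)^{-1}(u_1^{-1}v_2)\in P^3,\]
contrary to (i).
\end{proof}

\subsection*{Approximate groups} A \emph{coset} of a set $P$ is a left translate $aP$; we allow $a=1$. An \emph{approximate group} is an internal set $P=P^{-1}$ containing $1$ such that finitely many cosets of $P$ cover $P^2$. Finitely many cosets of $P$ then cover each $P^k$. Ruzsa's covering lemma says that if $S=S^{-1}$ is non-empty and $XS\preceq S$, then finitely many cosets of $S^2$ cover $X$. (Take a maximal family of disjoint sets $xS$ with $x\in X$.)

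We need two further results. The first is Tao's non-commutative Balog--Szemer\'edi--Gowers theorem, applied in each $\Gamma_n$.

\begin{theorem}[{[\ref{tao}], Theorem 5.4}]\label{bsg}
For every $\varepsilon>0$ there exists $c>0$ with the following property. Let $Y,Y',Z$ be internal sets of size at most $n$, where $n$ may be nonstandard, and suppose that at least $\varepsilon n^2$ pairs in $Y\times Y'$ have product in $Z$. Then there are an approximate group $H$ and $x,y\in\Gamma$ with $|H|\le n/c$, $|Y\cap xH|\ge cn$ and $|Y'\cap Hy|\ge cn$.
\end{theorem}

\begin{theorem}[{[\ref{hr}]; [\ref{bgt}], Theorem 3.10}]\label{lie}
Let $P$ be an approximate group. There are an approximate group $A$, a local Lie group $L$, a homomorphism of local groups $\pi\colon A^8\to L$ and an open neighbourhood $O$ of the identity in $L$ such that
\begin{itemize}
\item $A^4\subseteq P^4$, and finitely many cosets of $A$ cover $P$;
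\item $\pi(A)$ has compact closure, and $\pi^{-1}(O)\subseteq A$;
\item if $C\subseteq O'\subseteq O$ with $C$ compact and $O'$ open, then some internal set lies between $\pi^{-1}(C)$ and $\pi^{-1}(O')$.
\end{itemize}
\end{theorem}

\section{Blocks}\label{secblocks}

A \emph{block} is a colourable approximate group. Left translations are automorphisms of $G$, so an internal set covered by finitely many cosets of a block is colourable. In particular, powers of blocks are blocks. Our eventual goal is to show that $\Gamma$ is a block. In this section we colour the edges that blocks account for, and give two ways to obtain new blocks from old ones.

\begin{lemma}\label{colour}
If $U$ is a finite union of blocks, then $\Gamma$ has an internal colouring with finitely many colours in which $x$ and $xe$ have different colours for all $x\in\Gamma$ and $e\in E\cap U$.
\end{lemma}

\begin{proof}
By taking a product of colourings, we may assume that $U$ is a single block $P$. Choose a maximal internal set $F$ for which the cosets $gP$, $g\in F$, are disjoint. Assign to each $x$ a centre $g\in F$ with $x\in gP^2$. If $x$ and $xe$ have centres $g$ and $g'$, then $g'P\subseteq gP^6$. For each $g$ this allows at most $|P^6|/|P|$ values of $g'$. So we can colour the centres with finitely many colours, giving different colours to all such $g\ne g'$. Now colour $x$ by the colour of its centre $g$ together with its colour in a proper colouring of $G[gP^2]$.
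\end{proof}

The first construction takes the stabiliser of a finite family of cosets.

\begin{lemma}\label{stab}
If $P$ is a block and $Y^s\subseteq P$ for some $s\ge1$, then $Y$ is contained in a block.
\end{lemma}

\begin{proof}
We may fix $a\in Y$. Let $C=\{1,a,\dots,a^{s-1}\}$ and
\[S=\{y\in\Gamma: yC\cup y^{-1}C\subseteq CP^2\}.\]
For $y\in Y$ and $0\le j<s$, both $a^{s-1-j}ya^j$ and $a^s$ lie in $P$. Hence $ya^j\in a^{j'}P^2$ and $y^{-1}a^{j'}\in a^jP^2$, where $j'$ is the residue of $j+1$ modulo $s$. So $Y\subseteq S$.

The set $S$ is symmetric, contains $1$, and is colourable because $S\subseteq CP^2$. Cover $S^2C\subseteq CP^4$ by finitely many cosets of $P$. Classify each $y\in S^2$ by choosing, for every $c\in C$, one of these cosets that contains $yc$. If $y$ and $y'$ are in the same class, then $y^{-1}y'c$ and $y'^{-1}yc$ lie in $cP^2$ for all $c\in C$, so $y'\in yS$. Thus $S$ is a block.
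\end{proof}

\begin{lemma}\label{comm}
Let $K$ be a block, $a\in\Gamma$ and $Z\preceq K$. If a positive proportion of the pairs in $aK\times aK$ have product in $Z$, then $aK$ is contained in a block.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $y_1y_2=y_3y_4$ has at least $c|K|^3$ solutions in $aK$, for some $c>0$. Each is determined by $y_2$, $y_3$ and the element $y_3^{-1}y_1=y_4y_2^{-1}$, which lies in $S=K^2\cap aK^2a^{-1}$. Hence $K\preceq S$. By Ruzsa's lemma, finitely many cosets of $S^2$ cover $K$ and $aKa^{-1}$. Since $S^2\subseteq K^4\cap aK^4a^{-1}$, finitely many cosets of $K$ cover $Ka$ and $Ka^{-1}$. By induction, finitely many cosets of $K$ cover each power of $K\cup\{a,a^{-1}\}$. The square of this set is therefore a block, and it contains $aK$.
\end{proof}

\section{A minimal counterexample}\label{secmin}

Until the end of Section \ref{sectree}, we suppose that some approximate group $P_0$ is not colourable, and we choose it with $\omega(G[P_0^4])$ minimum. In this section we show that blocks cannot cover the part of $E$ near the identity, but that their cosets can cover most of it.

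Apply Theorem \ref{lie} to $P_0$. Choose a norm on the Lie algebra of $L$ so that the exponential map takes the ball of radius $3$ diffeomorphically into $O$. When $\pi(x)$ lies in the image of this ball, put $\ell(x)=\log\pi(x)$ and $\|x\|=\|\ell(x)\|$; all such $x$ lie in $A\subseteq P_0^4$. Otherwise put $\|x\|=\infty$.

We have $\ell(x^{-1})=-\ell(x)$ and $\ell(xy)=\ell(x)+\ell(y)+O(\|x\|\|y\|)$. After rescaling the norm, the error is at most $\min(\|x\|,\|y\|)/100$ when $\|x\|,\|y\|\le1$. Building a product outwards from its $j$th factor, we obtain
\begin{equation}\label{bch}
\Big\|\ell(x_1\cdots x_n)-\sum_i\ell(x_i)\Big\|\le\frac1{100}\sum_{i\ne j}\|x_i\|
\end{equation}
for every $j$, provided that $\sum_i\|x_i\|\le1/2$.

All radii below lie in $(0,\rho_0]$, where $\rho_0=1/(100h)$. For each radius $\rho$, fix an internal set $B_\rho$ with
\[\{x:\|x\|<\rho\}\subseteq B_\rho\subseteq\{x:\|x\|\le\rho\}.\]
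It exists by countable saturation of the ultraproduct, since by Theorem \ref{lie} the left side is a countable union of internal sets and the right side is a countable intersection of internal sets. By Theorem \ref{lie} and compactness, finitely many cosets of $B_\rho$ cover $A$, and $B_\rho$ can be split into finitely many internal sets on which $\ell$ has arbitrarily small diameter.

For a finite union $U$ of blocks, define the \emph{remainder}
\[R(\rho,U)=(E\cap B_\rho)\del U.\]

\begin{lemma}\label{nonempty}
Every remainder is non-empty.
\end{lemma}

\begin{proof}
Suppose that $E\cap B_\rho\subseteq U$. Any $x,y\in B_{\rho/3}$ have $x^{-1}y\in B_\rho$, so $B_{\rho/3}$ is colourable by Lemma \ref{colour}. Finitely many of its cosets cover $P_0$, a contradiction.
\end{proof}

The next lemma is the only place where minimality is used. Obtaining a large stabiliser from Haussler's lemma is an idea from [\ref{afz}] and [\ref{cp}].

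\begin{lemma}\label{dense}
In the setting of Theorem \ref{bsg}, suppose that one of $Y,Y'$ is contained in $E\cap B_{\rho_0}$. Then at least $cn$ elements of that set lie in one coset of a block of size at most $n/c$.
\end{lemma}

\begin{proof}
The set $Hy$ is a coset of the approximate group $y^{-1}Hy$. So it suffices to prove that an approximate group $H$ is colourable whenever some set $V=E\cap B_{\rho_0}\cap xH$ satisfies $H\preceq V$.

Apply Lemma \ref{vc} and Haussler's lemma to the sets $vE\cap xH^{16}x^{-1}$, for $v\in V$. We obtain an internal set $C\subseteq V$ with $V\preceq C$ on which these sets pairwise differ in at most $|V|/(9b)$ elements. Let $S=C^{-1}C\subseteq H^2$. After translating, we have
\[|(E\triangle sE)\cap H^{15}x^{-1}|\le|V|/(9b)\qquad\text{for all }s\in S.\]

Let $s_1,\dots,s_8\in S$. For $j\le8$ we have $(s_1\cdots s_{j-1})^{-1}V^{-1}\subseteq H^{15}x^{-1}$, so $s_1\cdots s_{j-1}E$ and $s_1\cdots s_jE$ differ in at most $|V|/(9b)$ elements of $V^{-1}$. As $V^{-1}\subseteq E$, every vertex of $S^8$ is adjacent to all but at most $8|V|/(9b)$ vertices of $V^{-1}$. A clique in $S^8$ has fewer than $b$ vertices, so it extends to a larger clique in $S^8\cup V^{-1}\subseteq P_0^4$. Thus $\omega(G[S^8])<\omega(G[P_0^4])$.

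Since $H^{10}\preceq S$, Ruzsa's lemma shows that $S^2$ is an approximate group and that finitely many of its cosets cover $H$. By minimality $S^2$ is colourable, and hence so is $H$.
\end{proof}

\begin{lemma}\label{most}
Let $\sigma<\rho$ be radii, let $U$ be a finite union of blocks, and let $\eta>0$. There is a finite union $W$ of cosets of blocks such that $|R(\sigma,U)\del W|\le\eta|R(\rho,U)|$.
\end{lemma}

\begin{proof}
Write $R=R(\rho,U)$. By uniform continuity of multiplication in $L$, we can split $R(\sigma,U)$ into finitely many internal sets $Y$ so that every product of at most $2h$ factors, taken alternately from $Y$ and $Y^{-1}$, has norm less than $\rho$. Fix one such $Y$. Let $\beta$ be the infimum of the standard parts of $|Y\del W|/|R|$, over all finite unions $W$ of cosets of blocks. It suffices to show that $\beta=0$.

Suppose that $\beta>0$, and let $\delta>0$ be small. Taking $W$ close enough to optimal gives a set $X=Y\del W$ such that $|X|\ge\beta|R|/2$ and no coset of a block contains more than $\delta|X|$ elements of $X$.

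Colour $\Gamma$ as in Lemma \ref{colour}, with $k$ colours. Some ordered pair of colours is given to at least $|\Gamma||X|/k^2$ of the pairs $(g,gx)$ with $x\in X$. These pairs form a bipartite graph on two copies of $\Gamma$, which has a subgraph of minimum degree at least $|X|/(2k^2)$. Place the root of $T_{b,h}$ on the first side of this subgraph. Label the edges independently and uniformly, from $X$ at odd depths and from $X^{-1}$ at even depths. With probability at least $\gamma=(2k^2)^{-M}$, where $M=|V(T_{b,h})|$, the tree stays in the subgraph. In that case $u^{-1}v\notin E\cap U$ whenever $u$ and $v$ have depths of equal parity.

If $u$ has even depth and $v$ has odd depth, then the last factor of $u^{-1}v$ is uniform in $X$ and independent of the others. So $u^{-1}v$ lies in any given block with probability at most $\delta$. For small $\delta$, it follows that with probability at least $\gamma/2$ no pair has $u^{-1}v\in E\cap U$.

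The map is never faithful, and every $u^{-1}v$ lies in $B_\rho$. Hence some pair at distance at least two in the tree has $\bP(u^{-1}v\in R)\ge\gamma/(2M^2)$. Fix suitable values for all but two consecutive factors of $u^{-1}v$. Then a proportion at least $\gamma/(3M^2)$ of the pairs in $X\times X^{-1}$, or of those in $X^{-1}\times X$, have product in a set of size $|R|$. By Lemma \ref{dense}, some coset of a block contains at least $c|R|$ elements of $X$, where $c>0$ does not depend on $\delta$. This is a contradiction when $\delta<c$.
\end{proof}

\section{The contraction of a block}\label{seccontract}

We now study products of elements of the remainders modulo a block. There may be no smallest remainder, so we work with a limit.

\subsection*{Samples} A \emph{sample} is a triple $(\rho,U,X)$ in which $X\subseteq R(\rho,U)$ is internal, $R(\rho,U)\preceq X$, the set $\ell(X)$ has diameter at most $\rho/100$, and either
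\begin{itemize}
\item $X\subseteq B_\sigma$ for some $\sigma<\rho$ (the sample is \emph{inner}), or
\item $R(\sigma,U)\prec X$ for all $\sigma<\rho$ (the sample is \emph{outer}).
\end{itemize}
By Lemma \ref{nonempty}, $X$ is non-empty.

Given $\rho$, $U$ and a finite internal partition of $\Gamma$, there is a sample $(\rho,U,X)$ with $X$ inside one part. Indeed, start with $R(\sigma,U)$ if $R(\rho,U)\preceq R(\sigma,U)$ for some $\sigma<\rho$, and with $R(\rho,U)$ otherwise, and take the largest part of a fine enough partition. Hence there is an ultrafilter on the set of samples for which
\begin{itemize}
\item for all $\rho'$ and $U'$, almost all samples have $\rho<\rho'$ and $U\supseteq U'$;
\item for each internal $Y$, either almost all samples have $X\subseteq Y$, or almost all have $X\cap Y=\varnothing$.
\end{itemize}
Call $Y$ \emph{typical} if the first alternative holds. Typical sets are non-empty and closed under finite intersections, and no typical set lies in a block.

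If the probability of an event depends on samples $\iota_1,\dots,\iota_n$, write
\[\bP^*=\lim_{\iota_1}\cdots\lim_{\iota_n}\bP,\]
with each limit taken along the ultrafilter. The phrase `almost all sequences of samples' is read in the same order. Samples on which a probability does not depend can be omitted from the limit.

Let $x_1,\dots,x_n$ be independent, with $x_j$ uniform in the set $X$ of $\iota_j$. A \emph{word} is a product that uses each $x_j$ once, in any order, with exponent $1$ or $-1$. Its \emph{degree} is the sum of the exponents. Note that $Y$ is typical if $\bP^*(x_1\in Y)>0$.

\begin{lemma}\label{heavy}
Let $P$ be a block and $\varepsilon>0$. Let $g$ be a random element whose distribution depends on a (possibly empty) list of samples. There is a finite union $Z$ of cosets of $P$ with the following property. If $y$ is independent of $g$, depends only on samples that precede those of $g$, and satisfies $\bP^*(y\in Z)=0$, then $\bP^*(gy\in P)\le\varepsilon$.
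\end{lemma}

\begin{proof}
Call $cP^2$ \emph{heavy} if $\bP^*(g^{-1}\in cP^2)\ge\varepsilon^2/4$. A maximal family of disjoint heavy sets is finite, so finitely many cosets of $P^6$ contain all the heavy sets. Choose $Z$ to contain these cosets.

Suppose that $\bP^*(gy\in P)>\varepsilon$. Fix the samples of $y$ so that $\bP(y\in Z)<\varepsilon/2$ and the remaining limit still exceeds $\varepsilon$. Take a maximal family of disjoint cosets $c_iP$ with $\bP(y\in c_iP)\ge\varepsilon/2$. It has at most $2/\varepsilon$ members. Whenever $\bP(gy\in P)>\varepsilon$, with probability at least $\varepsilon/2$ the value of $g$ is such that $\bP(y\in g^{-1}P)\ge\varepsilon/2$. For such a value, $g^{-1}P$ meets some $c_iP$, and so $g^{-1}\in c_iP^2$. Passing to the limit, some $c_iP^2$ is heavy. Then $c_iP\subseteq Z$, contrary to $\bP(y\in Z)<\varepsilon/2$.
\end{proof}

The main lemma of this section says that words never return to a coset.

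\begin{lemma}\label{degree}
Let $P$ be a block and $a\in\Gamma$. All words $w$ with $\bP^*(w\in aP)>0$ have the same degree. In particular, $\bP^*(w\in P)=0$ for every word $w$ of non-zero degree.
\end{lemma}

\begin{proof}
\begin{claim}\label{track}
If $w$ has degree $e$ and $\bP^*(w\in aP)>0$, then $Y^e\subseteq aP^k$ for some typical set $Y$ and some $k$.
\end{claim}

\begin{subproof}
Let $y_1,\dots,y_n$ be the factors of $w$ from left to right, with exponents $e_1,\dots,e_n$. We show by downward induction on $i$ that $Y^{e_{i+1}}\cdots Y^{e_n}\subseteq cQ$ for some typical $Y$, some $c\in\Gamma$ and some positive power $Q$ of $P$. For $i=n$ the product is $\{1\}$, and we take $cQ=P$.

Assume the statement for some $i\ge1$. Almost all samples have $X\subseteq Y$, so
\[\bP^*\big((a^{-1}y_1\cdots y_{i-1})(y_ic)\in Q^2\big)>0.\]
Fix the samples that precede that of $y_i$, keeping the remaining limit positive. By Lemma \ref{heavy}, $\bP^*(y_ic\in c'Q^2)>0$ for some $c'$. So $\{x:x^{e_i}c\in c'Q^2\}$ is typical. Intersecting $Y$ with this set gives $Y^{e_i}\cdots Y^{e_n}\subseteq c'Q^3$, which completes the induction.

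The coset obtained for $i=0$ meets $aP$, so it lies in some $aP^k$. Finally, cancelling adjacent factors of opposite sign shows that $Y^e\subseteq Y^{e_1}\cdots Y^{e_n}$, where $Y^0=\{1\}$.
\end{subproof}

Suppose that two degrees $e<e'$ occur. We may take the same $Y$ and $k$ for both in \ref{track}. Then $Y^{e'-e}\subseteq(Y^e)^{-1}Y^{e'}\subseteq P^{2k}$, so by Lemma \ref{stab} the typical set $Y$ lies in a block, a contradiction. The last statement follows by considering the empty word.
\end{proof}

\section{The construction of an induced tree}\label{sectree}

For $s\ge1$, let
\[q(s)=\bP^*(x_1x_2\cdots x_s\in E),\qquad D=\{s:q(s)>0\}.\]
Note that $1\in D$. For $s\in D$, an \emph{$s$-step} is the product $x_1\cdots x_s$ conditioned on lying in $E$. Its first sample is its \emph{head}, and the others form its \emph{tail}. For almost all choices of samples, the condition has probability greater than $q(s)/2$. When this holds,
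\begin{equation}\label{atom}
\text{the step takes each value with probability at most }\frac{2}{q(s)|X|},
\end{equation}
where $X$ is the set of the head. (Here we mean the nonstandard probability.)

We label a tree by steps. If $D$ is infinite, we use very long steps, and otherwise we use the longest ones available. Both cases contradict Lemma \ref{prune}.

\subsection{Long steps}

\begin{lemma}\label{finite}
$D$ is finite.
\end{lemma}

\begin{proof}
Suppose not. Let $N=N(0)$, $M=|V(T_{N,h})|$ and $\varepsilon=1/(4M^2)$. Call $(u,v)$ \emph{distant} if $u$ has smaller depth than $v$ and is not its parent. By Lemma \ref{prune}, it is enough to find a labelling in which $u^{-1}v\notin E$ for every distant pair.

Either almost all samples are inner or almost all are outer, and we use only heads of that kind. In an outer sample, $X$ lies in no $B_\sigma$ with $\sigma<\rho$, so all its elements have norm at least $0.99\rho$. Thus in the outer case, compactness gives a unit vector $\xi$ such that almost all samples satisfy
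\begin{equation}\label{align}
\|\ell(x)/\rho-\xi\|\le1/20\qquad\text{for all }x\in X,
\end{equation}
and we use only such heads.

For $j=1,\dots,h$ in turn, we choose a length $s_j\in D$, a head $(\rho_j,U_j,X_j)$ and, if $j<h$, a finite union $W_j$ of cosets of blocks. The edges of depth $j$ are labelled by independent $s_j$-steps with this head and a common tail, and these labels are inverted when $j$ is even. The tails are left free until the end. In limits, the tail at depth $h$ comes first and the tail at depth $1$ comes last.

Suppose that the choices have been made for all depths less than $j$. Let $(u,v)$ be a distant pair with $v$ at depth $j$. Its level $i$ is less than $j$. We have $u^{-1}v=gy$, where $y$ is a label of depth $j$ and $g$ involves only labels of smaller depth. Write $W_i=\bigcup_{t=1}^na_tP_t$, and apply Lemma \ref{heavy} to $a_t^{-1}g$, $P_t$ and $\varepsilon/n$ for each $t$. Let $Z$ be the union of the resulting sets over all $t$ and all such pairs.

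By Lemma \ref{degree}, we can choose $s_j\in D$ so that $\bP^*((x_1\cdots x_{s_j})^{\pm1}\in Z)=0$. As $q(s_j)>0$, also $\bP^*(y\in Z)=0$. Therefore $\bP^*(u^{-1}v\in W_i)\le\varepsilon$, where the limit is over the head at depth $j$ and then the tails. Fix this head so that, in the limit over the tails, each of these probabilities is less than $2\varepsilon$ and the condition defining the step has probability greater than $q(s_j)/2$. We may take $\rho_j$ as small as we like, and we require $\rho_j\le\rho_{j-1}/100$ when $j>1$.

If $j<h$, we next choose $W_j$ and a radius $\sigma_j\in[\rho_j/2,\rho_j)$ with
\begin{equation}\label{small}
|(E\cap B_{\sigma_j})\del W_j|\le\tfrac12\varepsilon q(s_j)|X_j|.
\end{equation}
In the inner case, take $\sigma_j>\tau_j=\sup_{x\in X_j}\|x\|$, and let $W_j$ be the union of $U_j$ and a set given by Lemma \ref{most}. At the next stage we require $2\rho_{j+1}<\sigma_j-\tau_j$. In the outer case, take $W_j=U_j$. Then \eqref{small} holds for every $\sigma_j<\rho_j$, and we put $\sigma_j=\rho_j-\rho_{j+1}/2$ once $\rho_{j+1}$ is known.

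Finally, fix the tails so that the finitely many strict inequalities above hold, and so that the tail factors on any path of the tree have total norm at most $\rho_h/100$.

\begin{claim}\label{inward}
Every distant pair $(u,v)$ of level $i$ has $\|u^{-1}v\|<\sigma_i$.
\end{claim}

\begin{subproof}
Let $r=\rho_{i+1}$. If $u$ and $v$ are incomparable, then $u^{-1}v$ has two factors from $X_i$, with opposite exponents, and its other factors have total norm at most $3r$. By \eqref{bch} and the bound on the diameter of $\ell(X_i)$,
\[\|u^{-1}v\|\le\rho_i/100+3r+(\rho_i+3r)/100<\rho_i/2\le\sigma_i.\]

Now let $u$ be an ancestor of $v$. Then $u^{-1}v$ has one factor $x\in X_i$ and one factor $x'\in X_{i+1}$, with opposite exponents, and its other factors have total norm at most $r/40$. By \eqref{bch},
\[\|u^{-1}v\|\le\|\ell(x)-\ell(x')\|+r/20.\]
In the inner case this is less than $\tau_i+2r<\sigma_i$. In the outer case, \eqref{align} shows that
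\[\ell(x)-\ell(x')=\Big(1-\frac r{\rho_i}\Big)\ell(x)+r\Big(\frac{\ell(x)}{\rho_i}-\frac{\ell(x')}r\Big)\]
has norm at most $\rho_i-r+r/10$. So $\|u^{-1}v\|<\rho_i-r/2=\sigma_i$.
\end{subproof}

By \ref{inward}, if a distant pair of level $i$ has $u^{-1}v\in E$, then $u^{-1}v$ lies in $W_i$ or in $(E\cap B_{\sigma_i})\del W_i$. The first event has probability less than $2\varepsilon$. The second has probability at most $\varepsilon$, by \eqref{atom} and \eqref{small}, after conditioning on all labels except one of depth $i$ on the path. Since $3\varepsilon M^2<1$, the required labelling exists.
\end{proof}

\subsection{Longest steps}

\begin{lemma}\label{infinite}
$D$ has no largest element.
\end{lemma}

\begin{proof}
Suppose that $s=\max D$. Take $hs$ samples, and use consecutive groups of $s$ of them to define independent $s$-steps $z_1,\dots,z_h$. Since $q(s)>0$, the conditioning preserves events of limiting probability zero. By the maximality of $s$ and by Lemma \ref{degree}, for every block $P$ we have
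\begin{equation}\label{path}
\begin{aligned}
\bP^*(z_j\cdots z_k\in E)&=0&&\text{for }j<k,\\
\bP^*(z_j\cdots z_k\in P^3)&=0&&\text{for }j\le k.
\end{aligned}
\end{equation}
We label the edges of depth $j$ by independent copies of $z_j$.

\medskip
\textbf{Case 1}: For every remainder $R$ there is a remainder $R'\prec R$.

For each sample $(\rho,U,X)$, choose a remainder $R(\rho',U')\prec X$. Let $R(\rho_i',U_i')$ be the one chosen for the head of $z_i$, and let $\cP_i$ be a finite family of blocks with union $U_i'$. These are determined before the samples of $z_{i+1},\dots,z_h$. So by \eqref{path} we can fix all the samples so that \eqref{atom} holds, the sequence $z_1,\dots,z_h$ is good with probability at least $1/2$, each $z_j$ has norm less than $\rho_0$, and $\|z_j\cdots z_k\|\le\rho_i'/2$ always holds for $i<j\le k$.

For any $\delta>0$, there is an internal set $\Omega$ of good sequences, with positive probability, on which each $\ell(z_j)$ is confined to a set of diameter $\delta$. Let $N=N(\sum_i|\cP_i|)$. Applying Jensen's inequality at each depth, all paths from the root of $T_{N,h}$ to a leaf have labels in $\Omega$ with probability at least $\bP(\Omega)^{N^h}>0$. By \eqref{atom}, each skew pair of level $i$ has $\bP(u^{-1}v\in R(\rho_i',U_i'))=0$. So there is a labelling with all these paths in $\Omega$ in which none of the latter events occurs.

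Consider a skew pair $(u,v)$ of level $i$. Replacing each label above $u$ by the label of the same depth above $v$ turns $u^{-1}v$ into a product $z_j\cdots z_k$ with $i<j\le k$. By uniform continuity, if $\delta$ is small enough then $\|u^{-1}v\|<\rho_i'$. Hence $u^{-1}v\in E$ implies $u^{-1}v\in U_i'$. This contradicts Lemma \ref{prune}.

\medskip
\textbf{Case 2}: Some remainder $R=R(\rho',U')$ satisfies $R\preceq R'$ for all remainders $R'$.

Almost all samples now have $X\subseteq R$ and $R\preceq X$. Let each $\cP_i$ be the same finite family of blocks, with union $U'$, and let $N=N(\sum_i|\cP_i|)$.

\begin{claim}\label{skew}
Every skew pair of $T_{N,h}$ has $\bP^*(u^{-1}v\in R)=0$.
\end{claim}

\begin{subproof}
We may drop the conditioning from the steps, so that all factors of $u^{-1}v$ are independent and uniform. Suppose that $\bP^*(u^{-1}v\in R)>\varepsilon>0$. The last two factors of $u^{-1}v$ have exponent $1$, and the last comes from a later sample than any other factor. Call a coset $aK$ \emph{small} if $K$ is a block and $K\preceq R$.

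First suppose that a small coset $aK$ is typical. For almost all sequences of samples, the last two factors are then uniform in sets $X\subseteq aK$ with $K\preceq R\preceq X$. Fix such a sequence, and suitable values of the other factors. We find that a positive proportion of the pairs in $aK\times aK$ have product in a coset of $R$, and that $R\preceq K$. By Lemma \ref{comm}, the typical set $aK$ lies in a block, a contradiction. So no small coset is typical.

Let $i$ be the level of the pair. Write $u^{-1}v=g_1x^{-1}x'g_2$, where $x$ and $x'$ come from the head of $z_i$. This is the first sample involved. Fix it, with set $X\subseteq R$ satisfying $R\preceq X$, so that the remaining limit exceeds $\varepsilon$. Let $\delta>0$. By removing cosets greedily, we find a finite union $W$ of small cosets such that no small coset contains $\delta|R|$ elements of $R\del W$.

The remaining limit of $\bP(u^{-1}v\in W)$ is zero. Otherwise we could fix all samples but the last, and Lemma \ref{heavy} would give a typical small coset. Hence there are values of $g_1$ and $g_2$ for which at least $\varepsilon|X|^2$ pairs $(x,x')$ satisfy $g_1x^{-1}x'g_2\in R\del W$. Equivalently, at least $\varepsilon|X|^2$ pairs in $Xg_1^{-1}\times(R\del W)$ have product in $Xg_2$. By Lemma \ref{dense}, some small coset contains at least $c|R|$ elements of $R\del W$, where $c>0$ does not depend on $\delta$. Taking $\delta<c$ gives a contradiction.
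\end{subproof}

In this case $N$ does not depend on the samples. For almost all sequences of samples, every $u^{-1}v$ has norm less than $\rho'$. By \eqref{path}, \ref{skew} and a union bound, some labelling therefore has all paths from the root to a leaf good, and has $u^{-1}v\in B_{\rho'}\del R$ for every skew pair. For such a pair, $u^{-1}v\in E$ implies $u^{-1}v\in U'$. This again contradicts Lemma \ref{prune}.
\end{proof}

\section{Main Theorem}

It remains to pass from vertex-transitive graphs to Cayley graphs, which we do by a construction of Sabidussi [\ref{sab}]. We restate Theorem \ref{main} in an equivalent form.

\begin{theorem}
For every forest $T$ and every integer $t$, the finite vertex-transitive $T$-free graphs with no clique of size $t$ have bounded chromatic number.
\end{theorem}

\begin{proof}
Choose $b\ge\max(t,3)$ and $h\ge2$ so that $T$ is an induced subgraph of $T_{b,h-1}$. Vertices with the same image under a faithful map have the same neighbours, so a faithful map from $T_{b,h}$ is injective on $T_{b,h-1}$. Thus every graph in the statement is admissible.

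Suppose that there are such graphs $H_n$ with $\chi(H_n)\to\infty$. Let $\Gamma_n$ be the automorphism group of $H_n$, fix a vertex $o$, and let $G_n$ be the Cayley graph of
\[\{g\in\Gamma_n: g(o)\text{ is adjacent to }o\}.\]
The map $g\mapsto g(o)$ from $G_n$ to $H_n$ is faithful and surjective. Hence $G_n$ is admissible and $\chi(G_n)=\chi(H_n)$.

In the ultraproduct of the $G_n$, the whole group $\Gamma$ is an approximate group that is not colourable. So the assumption of Section \ref{secmin} holds. The resulting set $D$ is non-empty, is finite by Lemma \ref{finite}, and has no largest element by Lemma \ref{infinite}. This contradiction proves the theorem.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{afz}
N. Alon, J. Fox, Y. Zhao,
Efficient arithmetic regularity and removal lemmas for induced bipartite patterns,
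Discrete Analysis 2019:3.

\item\label{bb}
M. Bierbaumer, M. Buci\'c,
Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture,
arXiv:2611.06699 (2026).

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1.

\item\label{bllpt}
N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, S. Thomass\'e,
Identifying codes in hereditary classes of graphs and VC-dimension,
SIAM J. Discrete Math. 29 (2015), 2047--2064.

\item\label{bgt}
E. Breuillard, B. Green, T. Tao,
The structure of approximate groups,
Publ. Math. IH\'ES 116 (2012), 115--221.

\item\label{cp}
G. Conant, A. Pillay,
Approximate subgroups with bounded VC-dimension,
Math. Ann. 388 (2024), 1001--1043.

\item\label{grs}
R. L. Graham, B. L. Rothschild, J. H. Spencer,
Ramsey Theory, second edition,
Wiley, New York (1990).

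\item\label{gy75}
A. Gy\'arf\'as,
On Ramsey covering-numbers,
in Infinite and Finite Sets, North-Holland (1975), 801--816.

\item\label{gy87}
A. Gy\'arf\'as,
Problems from the world surrounding perfect graphs,
Zastos. Mat. 19 (1987), 413--441.

\item\label{haussler}
D. Haussler,
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension,
J. Combin. Theory Ser. A 69 (1995), 217--232.

\item\label{hr}
E. Hrushovski,
Stable group theory and approximate subgroups,
J. Amer. Math. Soc. 25 (2012), 189--243.

\item\label{kp}
H. A. Kierstead, S. G. Penrice,
Radius two trees specify $\chi$-bounded classes,
J. Graph Theory 18 (1994), 119--129.

\item\label{nn}
P. Nelson, K. Nomoto,
The smallest $I_5$-free and triangle-free binary matroids,
arXiv preprint (2020).

\item\label{nss}
T. Nguyen, A. Scott, P. Seymour,
Trees and near-linear stable sets,
arXiv preprint (2024).

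\item\label{sab}
G. Sabidussi,
Vertex-transitive graphs,
Monatsh. Math. 68 (1964), 426--438.

\item\label{scott}
A. Scott,
Induced trees in graphs of large chromatic number,
J. Graph Theory 24 (1997), 297--311.

\item\label{ss}
A. Scott, P. Seymour,
A survey of $\chi$-boundedness,
J. Graph Theory 95 (2020), 473--504.

\item\label{sumner}
D. P. Sumner,
Subtrees of a graph and chromatic number,
in The Theory and Applications of Graphs, Wiley (1981), 557--576.

\item\label{tao}
T. Tao,
Product set estimates for non-commutative groups,
Combinatorica 28 (2008), 547--594.

\item\label{tv}
T. Tao, V. Vu,
Sum-avoiding sets in groups,
Discrete Analysis 2016:15.

\end{list}

\end{document}
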